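\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{exmp}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lk}{\mathrm{lk}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\flow}{sf}

\title{$SU(3)$- and $Sp(2)$-representations of Branched Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We look for representations of the cyclic branched covers of a knot $K\subset S^3$ into compact Lie groups that do not depend on the degree of the cover. We prove that if $\Delta_K''(1)\neq 0$, then for every $d\geq 2$ the group $\pi_1(\Sigma_d(K))$ has a non-trivial representation into $SU(3)$ or $Sp(2)$, and that $SU(3)$ suffices unless $d$ divides $\frac12\Delta_K''(1)$. No hypothesis on signatures, symmetries or diagrams is needed. As a consequence, for every knot with non-trivial Alexander polynomial, all but finitely many cyclic branched covers have non-trivial $SU(3)$-representations. The proof counts the irreducible representations that bifurcate from the curve of $SU(2)$-representations of the knot group.
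\end{abstract}
\maketitle

\section{Introduction}

One way to certify that the fundamental group of a closed 3-manifold is non-trivial is to map it non-trivially to a compact Lie group. A circle suffices when the first homology is non-zero, so the question concerns integer homology spheres. The expected answer is Problem 3.105(A) of \cite{kirby}.

\begin{conjecture}\label{conj}
The fundamental group of an integer homology 3-sphere other than $S^3$ has an irreducible $SU(2)$-representation.
\end{conjecture}

This holds for Seifert fibered \cite{FS} and toroidal \cite{LPZ,BS2} homology spheres. As far as we know, the hyperbolic case is open even if $SU(2)$ is replaced by any other fixed compact Lie group.

The cyclic covers $\Sigma_d(K)$ of $S^3$ branched along a knot $K$ are a natural test case, and the known results are of two kinds. Those of the first kind apply to all non-trivial knots, but only to special degrees. Kronheimer--Mrowka's theorem \cite[Corollary 7.17]{KM} gives $SU(2)$-representations when $d$ is even (see \cite{CNS}), and Daemi--Iida--Scaduto \cite{DIS} obtain $SU(3)$-representations when $3\mid d$. The extension to other degrees proposed by Daemi--Xie \cite{DX} uses $SU(d)$, whose rank grows with $d$. Results of the second kind allow any degree and give $SU(2)$-representations under a special hypothesis on $K$. The hypothesis can be a non-zero signature at a $d$-th root of unity \cite{Her,HK,CS}, or quasipositivity together with non-sliceness \cite{BS1}. Ghosh--Li--Pinz\'on-Caicedo \cite{GLP} added prime 2-periodic knots and knots built from tangles adapted to certain circulant matrices. They single out amphichiral knots, whose signature function vanishes, as a case of particular interest.

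Our theorem covers every degree with two fixed groups of rank two, and its hypothesis involves a single coefficient of the Conway polynomial. Let $\Delta_K$ be the symmetrized Alexander polynomial with $\Delta_K(1)=1$, and put $a_2(K)=\frac12\Delta_K''(1)$.

\begin{theorem}\label{main}
Let $K\subset S^3$ be a knot with $a_2(K)\neq0$, and let $d\geq2$.
\begin{enumerate}
\item The group $\pi_1(\Sigma_d(K))$ has a non-trivial representation into $SU(3)$ or $Sp(2)$, and hence into $SU(4)$.
\item The target can be taken to be $SU(3)$ unless $d$ divides $a_2(K)$ and $\gcd(d,6)=1$.
\end{enumerate}
The representation can be chosen non-abelian if $\Sigma_d(K)$ is an integer homology sphere, or if it is a rational homology sphere and $\gcd(d,6)=1$.
\end{theorem}

\begin{cor}\label{cofinite}
If $\Delta_K\neq1$, for instance if $K$ is a non-trivial fibered or alternating knot, then $\pi_1(\Sigma_d(K))$ has a non-trivial $SU(3)$-representation for all but finitely many $d$.
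\end{cor}

These results fall short of Conjecture \ref{conj} for branched covers in two ways: the target has rank two instead of one, and they say nothing when $\Delta_K=1$.

The proof is finite-dimensional. The $SU(2)$-representations of the knot group form, after perturbation, an oriented curve. Counting its points with a given meridional trace yields the signature function \cite{Lin,Her,HK}, and so its closed components are invisible to that count. By Casson's surgery formula, however, the longitude winds $\pm2a_2(K)$ times along the curve. When $SU(2)$ is placed in a group of rank two, this winding forces spectral flow in the normal direction, and irreducible representations branch off. The relation between normal spectral flow and bifurcation is the mechanism behind Boden--Herald's $SU(3)$ Casson invariant \cite{BH}; see also \cite{BHi} for spliced sums and \cite{BZ} for higher rank. Here we apply it while the conjugacy class of the meridian moves between elements whose $d$-th power is central, and we compare the resulting identities for two different groups.\\

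\textbf{Outline:} Section \ref{setup} describes representations as equivariant Lagrangian intersections. Section \ref{sutwo} constructs the cycle of $SU(2)$-representations and relates its Maslov classes to $a_2(K)$. Section \ref{ranktwo} proves a wall-crossing identity in rank two and deduces Theorem \ref{main} and Corollary \ref{cofinite}.

\section{Heegaard Splittings and Equivariant Intersections}\label{setup}

In this section we describe the representations with prescribed meridian as the intersection of two Lagrangians. We then fix orientations and record the one bifurcation that we need. Throughout, $X$ is the exterior of $K$, $\pi=\pi_1(X)$, and $\mu,\lambda$ are a meridian and longitude. The abelianization is $\lk\colon\pi\to\Z$, and $z^{\lk}$ is the abelian representation sending $\mu$ to $z$.

\subsection{The two Lagrangians}
Choose a Heegaard splitting $X=H\cup_\Sigma W$ of genus $g\geq2$, where $H$ is a handlebody and $W$ is a compression body containing $\partial X$. Choose standard generators $\mathsf a_1,\mathsf b_1,\dots,\mathsf a_g,\mathsf b_g$ of $\pi_1(\Sigma)$ such that $\pi_1(W)$ is obtained by killing $\mathsf b_1,\dots,\mathsf b_{g-1}$, with $\mathsf a_g=\lambda$ and $\mathsf b_g=\mu$. Let $F$ be the free group on these generators.

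We use the extended moduli space of \cite{Hue,Jef}; see also \cite{AMM}. Let $G$ be a compact connected Lie group with an invariant inner product on $\g$. An invariant neighborhood $M_G$ of $\Hom(\pi_1\Sigma,G)$ in $\Hom(F,G)=G^{2g}$ carries a symplectic form for which conjugation is Hamiltonian, with moment map $\log\prod[\mathsf a_i,\mathsf b_i]$. The form is compatible with subgroups, products and finite covers of $G$, and with multiplication by central characters.

At a representation of $\pi_1\Sigma$ the tangent space is $Z^1(F;\g)$, and the form is the antisymmetrized cup product evaluated on a fixed 2-chain bounding the relator. Every unitary local system $U$ on $\Sigma$ is a summand of the adjoint of $U\oplus\C$. The same formula therefore defines a real symplectic form on $Z^1(F;U)$. This form is continuous in $U$, additive under direct sums, and restricts to the intersection form on $Z^1(\pi_1\Sigma;U)$.

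From now on $G$ is $SU(2)$, $SU(3)$ or $Sp(2)$. For $A\in G$ whose centralizer is a maximal torus $T$, set
\[
Q_0=\Hom(\pi_1H,G),\qquad Q(A)=\{\rho\in\Hom(\pi_1W,G)\mid \rho(\mu)\text{ is conjugate to }A\}.
\]

\begin{lemma}\label{lagr}
Both $Q_0$ and $Q(A)$ are compact, connected, orientable, invariant Lagrangians in $M_G$. Their intersection is the set of $\rho\colon\pi\to G$ with $\rho(\mu)$ conjugate to $A$. At such a point, the intersection of their tangent spaces modulo the orbit is the kernel of $H^1(\pi;\g)\to H^1(\langle\mu\rangle;\g)$.
\end{lemma}

\begin{proof}
We have $Q_0\cong G^g$ and $Q(A)\cong G^{g-1}\times G/T\times T$, and both are half-dimensional. On $Q_0$ the cup product factors through $H^2(H;\R)=0$. On $Q(A)$ it equals, up to sign, the cup product on $H^1(\partial X;\g)=H^1(\partial X;\R)\otimes\mathfrak t$. Tangent vectors to $Q(A)$ give classes vanishing on $\mu$, so this product is zero. The remaining claims follow from van Kampen's theorem.
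\end{proof}

We write $\theta$ for the abelian representation $A^{\lk}$. Recall that for $\zeta\neq1$, the group $H^1(\pi;\zeta^{\lk})$ vanishes exactly when $\Delta_K(\zeta)\neq0$. So at $\theta$ the kernel in Lemma \ref{lagr} has no component in $\mathfrak t$, and a root space contributes only if $A$ acts on it by a zero of $\Delta_K$.

\subsection{Signs and bifurcations}\label{signs}
Fix a smooth path $A_t$ of elements as above. A \emph{perturbation} is a family, smooth in $t$, of compactly supported invariant time-dependent Hamiltonians on $M_G$. We write $L_t$ for the image of $Q_0$ under the time-one map. A \emph{solution} is a value of $t$ together with an orbit in $L_t\cap Q(A_t)$. All perturbations will be $C^\infty$-small, so the solutions stay near the unperturbed ones. The flow preserves the moment map. It also preserves the fixed set of every subgroup, where it is the flow of the restricted Hamiltonian. Stabilizers are taken modulo the center of $G$.

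Let $p$ be a point of a solution, with stabilizer $S$. Choose an $S$-invariant Lagrangian subspace of $T_pM_G$ transverse to both Lagrangians. The equivariant Weinstein theorem identifies a neighborhood of the orbit with an open set in a cotangent bundle, so that $L_t$ is the zero section and $Q(A_t)$ is the graph of an invariant closed 1-form. This form vanishes along orbits because the moment map is zero on $Q(A_t)$. It is therefore given by an $S$-invariant function $F_t$ on a slice $V$ to the orbit in $L_t$, and the nearby solutions are the critical orbits of $F_t$.

We call $(V,F_t)$ a \emph{chart}. Any small compactly supported invariant change of $F_t$ is realized by a perturbation, obtained by pulling the change back to the cotangent bundle and cutting off.

Orient $L_t$ and $Q(A_t)$ continuously in $t$. Define the sign $\varepsilon(p)$ as the intersection sign of $T_pL_t$ with a small positive push-off of $T_pQ(A_t)$. In a chart,
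\[
\varepsilon=\kappa\cdot(-1)^{\operatorname{ind}\Hess F_t},
\]
where $\operatorname{ind}$ counts negative eigenvalues and $\kappa=\pm1$ is a constant comparing the two orientations. At a transverse irreducible solution, $\varepsilon$ is the intersection sign in the character variety of $\Sigma$, up to a global constant.

Suppose $S$ is a torus, possibly trivial, and write $V=V_0\oplus V_1$ with $V_0=V^S$. Then $V_1$ is a complex representation. The restriction of $\Hess F_t$ to it is a Hermitian form, the \emph{normal Hessian}, whose real index is even. The solutions with stabilizer $S$ are the zeros of $\nabla F_t|_{V_0}$. We call them \emph{regular} if the $n\times(n+1)$ matrix $(\partial_t\nabla F_t,\Hess F_t)$ on $V_0$ has rank $n=\dim V_0$.

Regular solutions form a curve. We orient it by $\kappa$ times the vector of signed maximal minors of this matrix, normalized so that the $t$-component of the vector of minors is $\det\Hess F_t|_{V_0}$. Where this determinant is non-zero, the orientation is $\varepsilon\,\partial_t$. Since the linearized data can always be perturbed into this case, the orientation is independent of the chart.

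A \emph{simple crossing} on such a curve is a point at which the normal Hessian has a kernel of complex dimension one and the corresponding eigenvalue crosses zero transversely. Hermitian forms with a larger kernel have codimension at least four. So, after adding a generic small Hermitian form on $V_1$ to $F_t$, all degeneracies along the curve are simple crossings. Away from the degeneracies, the implicit function theorem shows that all nearby solutions lie in $V_0$. We write $\flow$ for the net number of complex eigenvalues passing from positive to negative along an oriented curve.

\begin{lemma}\label{bif}
Let $S$ be a circle, and let $\gamma$ be a regular curve of $S$-fixed solutions with a simple crossing at $p$. Near $p$, the remaining solutions form one regular half-open arc with endpoint $p$. The arc is oriented away from $p$ if the crossing contributes $+1$ to $\flow(\gamma)$, and towards $p$ otherwise.
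\end{lemma}

\begin{proof}
By the equivariant splitting lemma we may discard the non-degenerate part of $V_1$, which has even index, and assume $V_1=\C$. Then $F_t(x,w)=\Psi(t,x,u)$ with $x\in V_0$, $u=|w|^2$ and $\Psi$ smooth. Along $\gamma$, the function $e=\partial_u\Psi|_{u=0}$ crosses zero in the same direction as the eigenvalue.

The solutions with $w\neq0$ are the zeros of $(\nabla_x\Psi,\partial_u\Psi)$ with $u>0$. The derivative of this map in $(t,x)$ is invertible at $p$, because $\gamma$ is regular and the crossing is transverse. So the zeros form a regular arc parametrized by $u\geq0$. Let $v$ be the vector of signed minors for $\gamma$ at $p$. Expanding along the last row shows that the $u$-component of the vector of signed minors for the arc is $-de(v)$. This is the claim.
\end{proof}

Finally, suppose that a circle $S$ fixes the points of a loop of solutions. Let $N$ be the sum of the non-trivial weight spaces of $S$ in $TM_G$. The two Lagrangians give a pair of complex Lagrangian subspaces of $N$. In our applications the component of the orbit tangent to $N$ has constant dimension, and so contributes no crossings. By \cite{RS}, the value of $\flow$ around the loop is then half the Maslov index of the pair, with a sign convention that we fix once and for all. This half-index is the degree of a continuous, conjugation-invariant, circle-valued function of the pair. Hence it extends additively to 1-cycles, and it is unchanged by small perturbations.

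\section{The $a_2$ invariant and $SU(2)$ representations}\label{sutwo}

In this section we assume that the representations we seek do not exist. Under this assumption the $SU(2)$-representations break into $d$ separate cycles, on which we evaluate several cohomology classes.

Fix an odd $d\geq3$ such that $\Delta_K$ has no zero at a $d$-th root of unity, and consider the condition
\begin{equation}\tag{$*_G$}
\text{every }\rho\colon\pi\to G\text{ with }\rho(\mu)^d\text{ central is abelian.}
\end{equation}
We assume $(*_{SU(3)})$ throughout this section. It implies $(*_{SU(2)})$. Indeed, suppose that $\rho$ is an $SU(2)$-representation and $\rho(\mu)$ has eigenvalues $e^{\pm i\alpha}$ with $\alpha\in\frac\pi d\Z$. For $w^3=e^{i\alpha}$, the representation $(\rho\otimes w^{\lk})\oplus w^{-2\lk}$ sends $\mu^d$ to the center of $SU(3)$.

\begin{lemma}\label{open}
Assume $(*_G)$. If $A$ is sufficiently close to an element with central $d$-th power, then every $\rho\colon\pi\to G$ with $\rho(\mu)=A$ is abelian, and $\theta$ is a non-degenerate solution whenever the centralizer of $A$ is a torus.
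\end{lemma}

\begin{proof}
If $A^d$ is central, then $A$ acts on $\g\otimes\C$ by $d$-th roots of unity, none of which is a zero of $\Delta_K$. Hence $Z^1(\pi;\g)$ has dimension $\dim G$ at $\theta$. Near $\theta$, the space $\Hom(\pi,G)$ is thus contained in a manifold of dimension $\dim G$. It also contains the abelian representations, which form a copy of $G$, so it agrees with them near $\theta$. The first claim now follows from the compactness of $\Hom(\pi,G)$, and the second from Lemma \ref{lagr}.
\end{proof}

\subsection{The cycle}
Take $G=SU(2)$ and $A_\alpha=\diag(e^{i\alpha},e^{-i\alpha})$. The parameter $\alpha$ ranges over $I=[\alpha_0,\pi-\alpha_0]$, where $\alpha_0>0$ is small. A point of $Q(A_\alpha)$ can be conjugated so that $\mu\mapsto A_\alpha$. Then $\lambda\mapsto\diag(e^{i\beta},e^{-i\beta})$ for a well-defined $\beta\in\R/2\pi\Z$.

Multiplication by $(-1)^{\lk}$ is a symplectic involution $\tau$ of $M_{SU(2)}$. It preserves $Q_0$ and takes $Q(A_\alpha)$ to $Q(A_{\pi-\alpha})$. The abelian solutions form a regular arc, again denoted $\theta$, along which $\varepsilon$ is constant. We choose orientations so that $\varepsilon=+1$ on $\theta$. Then $\tau$ preserves $\varepsilon$.

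\begin{lemma}\label{pert}
There are arbitrarily small perturbations $f_\alpha$, vanishing on commuting tuples and satisfying $f_{\pi-\alpha}=f_\alpha\circ\tau$, for which $\theta$ has only simple crossings and all irreducible solutions are regular.
\end{lemma}

\begin{proof}
A perturbation vanishing on commuting tuples does not change the abelian solutions. At $\alpha=\pi/2$ the abelian solution is non-degenerate, since $\Delta_K(-1)\neq0$. Near an irreducible solution at this level, $\tau$ either moves the orbit off itself or acts on a chart as an involution. Invariant Morse functions are dense \cite{Was}. So finitely many $\tau$-invariant changes in charts make all solutions at $\pi/2$ non-degenerate. We use this perturbation for all $\alpha$ near $\pi/2$.

For the remaining $\alpha<\pi/2$, first make the crossings on $\theta$ simple. By Lemma \ref{bif}, the irreducible solutions near $\theta$ are then regular. A generic change supported away from $\theta$ makes the rest regular. Extend to $\alpha>\pi/2$ using $\tau$.
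\end{proof}

Fix such a perturbation. The closure of the set of irreducible solutions is a compact oriented curve $\gamma$, with one boundary point at each crossing on $\theta$. Let $s(\alpha)$ be the signed number of points of $\gamma$ at a generic level $\alpha$. By Lemma \ref{bif}, the function $s$ jumps only at the crossings on $\theta$, and its jump equals their contribution to $\flow(\theta)$.

Write $s\theta$ for the chain given by the arc $\theta$ with multiplicity $s(\alpha)$. Then
\[
\Gamma=\gamma-s\theta
\]
is a 1-cycle. By Lemma \ref{open}, it is empty over a neighborhood of $\frac\pi d\Z$. So $\Gamma=\Gamma_0+\dots+\Gamma_{d-1}$, where $\Gamma_j$ is a cycle lying over the interval $(j\pi/d,(j+1)\pi/d)$.

Let $R$ be the space of conjugacy classes of representations $\pi\to SU(2)$ with $\alpha\in I$. It is compact and semialgebraic, so it is a deformation retract of a neighborhood in $M_{SU(2)}/SU(2)$. As the perturbation is small, we may regard each $\Gamma_j$ as a class in $H_1(R)$. Since $\tau$ preserves $\varepsilon$ and reverses $\alpha$,
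\begin{equation}\label{flip}
\tau_*\Gamma_j=-\Gamma_{d-1-j}.
\end{equation}
Let $l\in H^1(R)$ be the winding number of $\beta$.

\begin{lemma}\label{casson}
We have $l(\Gamma)=\pm2a_2(K)$.
\end{lemma}

\begin{proof}
Let $Q'\subset\Hom(\pi_1W,SU(2))$ be defined by $\rho(\mu\lambda)=1$. The pair $(Q_0,Q')$ comes from a Heegaard splitting of $+1$-surgery on $K$. By the definition of Casson's invariant and his surgery formula \cite{AM}, the irreducible parts of $Q_0$ and $Q'$ have algebraic intersection number $\pm2a_2(K)$ in the character variety of $\Sigma$.

By Lemma \ref{open}, these intersections lie over the interior of $I$. There $Q'$ is the subset of $\bigcup_\alpha Q(A_\alpha)$ on which $\alpha+\beta\equiv0\pmod{2\pi}$. This subset misses $\theta$, on which $\beta=0$. Moving it by the inverse of the flow of $f_\alpha$ therefore keeps the intersection compact and irreducible, and does not change the count. Up to a global sign, the count is then the degree of $\alpha+\beta$ on $\Gamma$. Since $\alpha$ is real-valued, this degree is $l(\Gamma)$.
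\end{proof}

\subsection{Maslov classes}
For an $SU(2)$-representation $\rho$ of $\pi$ and $z\in U(1)$, put $U=\Sym^n\rho\otimes z^{\lk}$. The subspace $Z^1(\pi_1H;U)$ is Lagrangian in $Z^1(F;U)$. If $U|_{\partial X}$ has no invariant vector, then $H^*(\partial X;U)=0$, and $Z^1(\pi_1W;U)$ is Lagrangian as well.

Half the Maslov index of this pair defines a class in $H^1(R)$ for each continuous choice of $z$ such that $\mu$ has no eigenvalue $1$ on $U$. Homotopic choices give the same class. We need four of them:
\begin{center}
\begin{tabular}{c|c|l}
class & $n$ & $z$\\ \hline
$\nu_+$ & 1 & $1$\\
$\nu_-$ & 1 & $-1$\\
$m$ & 2 & $e^{i\psi}$, with $0<\psi<\min(2\alpha,2\pi-2\alpha)$\\
$m'$ & 2 & $-1$, defined only on the part of $R$ with $\alpha<\pi/2$.
\end{tabular}
\end{center}
Tensoring $\rho$ with $(-1)^{\lk}$ replaces $z$ by $(-1)^nz$. Hence
\begin{equation}\label{flipnu}
\tau^*\nu_-=\nu_+,\qquad\tau^*m=m.
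\end{equation}

\begin{lemma}\label{jump}
We have $\nu_+-\nu_-=\pm2l$. On the part of $R$ with $\alpha<\pi/2$, we have $m'-m=c\,l$ for a constant $c\in\{0,\pm4\}$.
\end{lemma}

\begin{proof}
Represent a class in $H_1(R)$ by loops of representations with $\rho(\mu)=A_\alpha$. Let $z=e^{i\psi}$, with $\psi$ running from its first value to $\pi$. Each loop sweeps out a cylinder in the manifold $\mathcal W$ of pairs $(\rho,\psi)$, where $\rho\colon\pi_1W\to SU(2)$ and $\rho(\mu)=A_\alpha$.

The symplectic space $Z^1(F;U)$ and the Lagrangian $Z^1(\pi_1H;U)$ are defined over the whole cylinder. So the difference of the two classes is half the Maslov index of $Z^1(\pi_1W;U)$ around the boundary of the cylinder. This last Lagrangian is defined and continuous on $\mathcal W\setminus B$, where
\[
B=\{\psi=n\alpha,\ n\beta\equiv0\}
\]
is the locus on which $U|_{\partial X}$ has an invariant vector. The difference is thus given by a homomorphism $H_2(\mathcal W,\mathcal W\setminus B)\to\Z$. The codimension-two submanifold $B$ has $n$ components, and the cylinder meets each of them algebraically $\pm l$ times. It remains to show that a small circle linking $B$ has half-index $\pm2$.

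Let $e$ span the eigenline that becomes trivial along $B$. On the circle, $\lambda$ and $\mu$ act on $e$ by $e^{i\delta\cos\phi}$ and $e^{i\delta\sin\phi}$, for $\phi\in[0,2\pi]$. A cocycle in $Z^1(\pi_1W;U)$ vanishes on $\mathsf b_1,\dots,\mathsf b_{g-1}$, and its values on $(\mathsf a_g,\mathsf b_g)$ are $((\lambda-1)v,(\mu-1)v)$ for some $v\in U$. As $\delta\to0$, these Lagrangians converge to
\[
\Lambda\oplus\C\cdot(e\cos\phi,\,e\sin\phi),
\]
where $\Lambda$ is a fixed isotropic subspace containing no non-zero multiple of $e$ in either of the last two coordinates. The symplectic reduction along $\Lambda$ is a complex plane, whose Lagrangian complex lines form a circle. Our family maps $\R/\pi\Z$ injectively, and hence homeomorphically, to this circle. As $\phi$ runs over $[0,2\pi]$, it passes through each line twice in the same direction. The half-index is therefore $\pm2$.
\end{proof}

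\section{A construction of $SU(3)$ and $Sp(2)$ representations}\label{ranktwo}

We now place the cycles $\Gamma_j$ in a group of rank two, once for each positive root. We first prove a wall-crossing identity, and then apply it to explicit paths to prove Theorem \ref{main}.

\subsection{Root subgroups}
Let $G$ be $SU(3)$ or $Sp(2)$, with maximal torus $T$. Normalize the roots so that $\exp\xi$ acts on the root space of $r$ by $e^{2\pi i r(\xi)}$. The open alcove is the set where $0<r(\xi)<1$ for all positive roots $r$. For $SU(3)$ these roots are $r_1$, $r_2$ and $r_1+r_2$. For $Sp(2)$ they are $2y_1$, $2y_2$ and $y_1\pm y_2$. A \emph{lattice point} is a point at which every root lies in $\frac1d\Z$; at such a point $(\exp\xi)^d$ is central.

Let $S_r\subset T$ be the identity component of the kernel of $e^{2\pi ir}$, and let $H_r$ be its centralizer. This group is finitely covered by $SU(2)\times S_r$. We can write $\exp\xi=A_\alpha u$, with $\alpha=\pi r(\xi)$ and $u\in S_r$. The representations $\pi\to H_r$ with $\mu\mapsto\exp\xi$ are then exactly the products $\rho\cdot u^{\lk}$, where $\rho\colon\pi\to SU(2)$ and $\rho(\mu)=A_\alpha$. If $\rho$ is irreducible, we say that the product has \emph{type $r$}.

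The complement of the Lie algebra of $H_r$ in $\g$ has one summand for each $r$-string of roots $r',r'+r,\dots,r'+nr$, taken up to sign. On this summand $\rho\cdot u^{\lk}$ acts as $\Sym^n\rho\otimes z^{\lk}$, with $z=\exp\bigl(2\pi i(r'+\frac n2r)(\xi)\bigr)$. The normal parts of $TQ_0$ and $TQ(\exp\xi)$ are the corresponding spaces of cocycles on $H$ and $W$.

Along a segment on which $r$ is non-constant, $z$ is a function of $\alpha$. So half the normal Maslov index is one of the classes of Section \ref{sutwo}, which we denote by $\nu^r$:
\begin{center}
\begin{tabular}{c|c|c|c|c}
$G$ & $r$ & $n$ & $\arg z$ & $\nu^r$\\ \hline
$SU(3)$ & $r_1$ or $r_2$ & 1 & between $\alpha$ and $2\pi-\alpha$ & $\nu_-$\\
$Sp(2)$ & $2y_1$ & 1 & $2\pi y_2\in(0,\alpha)$ & $\nu_+$\\
$Sp(2)$ & $y_1+y_2$ & 2 & $2\pi(y_1-y_2)\in(0,\min(2\alpha,2\pi-2\alpha))$ & $m$\\
$Sp(2)$ & $y_1-y_2$ & 2 & $2\pi(y_1+y_2)\in(2\alpha,2\pi-2\alpha)$ & $m'$
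\end{tabular}
\end{center}
For $r=2y_1$ there is also the string consisting of $2y_2$ alone. It does not depend on $\rho$, so it contributes nothing on cycles.

\subsection{Wall-crossing}
Let $\xi_t$, $t\in[0,1]$, be a line segment in the open alcove whose endpoints are sufficiently close to lattice points. Assume that $r_1+r_2$ is constant along it if $G=SU(3)$, and that $2y_2$ is constant along it if $G=Sp(2)$.

For a positive root $r$, let $\Gamma^r$ be the sum of the cycles $\Gamma_j$ over the intervals swept out by $\pi r(\xi_t)$, with a minus sign if $r(\xi_t)$ decreases. We use only finitely many segments, together with their small translates. We choose $\alpha_0$ and the size of the perturbation $f$ small enough for all of them.

\begin{proposition}\label{wall}
If $(*_{SU(3)})$ and $(*_G)$ hold, then $\sum_r\nu^r(\Gamma^r)=0$, where the sum is over the non-constant positive roots.
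\end{proposition}

\begin{proof}
We consider the solutions for the path $A_t=\exp\xi_t$.

\smallskip\noindent\emph{Step 1: stabilizers.}
Conjugate an unperturbed solution so that $\mu\mapsto A_t$. Its stabilizer then lies in $T$. If it is fixed by a non-central element, its image lies in the centralizer of that element. This centralizer is connected, so it is $T$, or some $H_r$, or $Sp(1)\times Sp(1)\subset Sp(2)$. In the last case, the factor belonging to the constant root $2y_2$ is abelian by Lemma \ref{open}, so the image lies in $H_{2y_1}$. The same lemma shows that no solution has the type of the constant root.

Every solution is therefore abelian, or of type $r$ for a non-constant root $r$, or has trivial stabilizer. We call the last kind \emph{free}. At a solution of type $r$ the stabilizer is a circle. It acts on the normal directions with weight one, except on the $2y_2$-summand for $r=2y_1$, where the weight is two. The Hessian on that summand is non-degenerate at solutions of type $2y_1$ and at abelian solutions, again by Lemma \ref{open}. By the implicit function theorem, these remain the only kinds of solution after a small perturbation.

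\smallskip\noindent\emph{Step 2: transplanting the perturbation.}
Near the solutions that it contains, the fixed set $M_{H_r}$ of $S_r$ is an open subset of $M_{SU(2)}\times S_r^{2g}$, with the form on the first factor multiplied by a constant $c_r>0$. Under this identification, $Q_0$ and $Q(A_t)$ meet $M_{H_r}$ in products. The first factors are the two $SU(2)$ Lagrangians for $\alpha=\pi r(\xi_t)$. The second factors are two tori meeting transversely at $u^{\lk}$. On this part of $M_{H_r}$, take the Hamiltonian $c_rf_{\pi r(\xi_t)}$ pulled back from the first factor.

These Hamiltonians extend to a single $G$-invariant one. Near an orbit of type $r$, the set $G\cdot M_{H_r}$ is a submanifold, so there is nothing to check. Near an abelian orbit, a slice in $M_G$ splits as $E^T\oplus\bigoplus_rE_r$, and $M_{H_r}$ corresponds to $E^T\oplus E_r$. Each Hamiltonian vanishes on $E^T$, so the sum of their pullbacks is an extension. We patch the local extensions with an invariant partition of unity. The result depends linearly on $f$, so it is small when $f$ is.

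For this perturbation, the solutions of type $r$ form a copy $\gamma_r$ of the part of $\gamma$ lying over $\pi r(\xi_t)$. Likewise, the Hessian along $\theta$ in the direction of the root $r$ is that of the $SU(2)$ problem at $\alpha=\pi r(\xi_t)$.

We must also compare signs. At a solution in $M_{H_r}$, the sign $\varepsilon$ is a product of three factors: the sign in the $SU(2)$ problem, the sign of the two transverse tori, and a sign coming from complex subspaces. The last two are constant, because the fixed Lagrangians are connected and the normal bundles are complex. Normalizing $\varepsilon=+1$ on $\theta$ therefore makes the signs in the two problems agree for every $r$.

Let $s_r(t)=s(\pi r(\xi_t))$. Then $\gamma_r-s_r\theta$ is a cycle representing $\Gamma^r$, and $s_r(0)=s_r(1)=0$.

\smallskip\noindent\emph{Step 3: transversality.}
Distinct positive roots are linearly independent. After a small translation of the segment, the crossings on $\theta$ for different roots therefore occur at different times. At each time, then, the Hessian at $\theta$ is degenerate for at most one root $r$, and all nearby solutions lie in $G\cdot M_{H_r}$. In particular, no free solution comes near $\theta$, and the normal Hessian along each $\gamma_r$ is non-degenerate near $\theta$.

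Add small Hermitian forms along the curves $\gamma_r$, supported away from $\theta$, so that all their crossings are simple. This does not move any $\gamma_r$. By Lemma \ref{bif}, the free solutions near these curves are regular. A final small perturbation, supported where the stabilizer is trivial, makes all free solutions regular.

\smallskip\noindent\emph{Step 4: the count.}
By Lemma \ref{open}, there are no free solutions at $t=0$ or $t=1$. The closure of the set of free solutions is thus a compact oriented curve whose boundary points are the crossings on the curves $\gamma_r$. Its signed boundary count is zero, so Lemma \ref{bif} gives
\[
\sum_r\flow(\gamma_r)=0.
\]
Along $\theta$, the Hessian normal to $M_{H_r}$ is the sum of the Hessians for the roots $r'\neq r$. The crossings of these are recorded by the jumps of $s_{r'}$. Evaluating $\flow$ on the cycle $\gamma_r-s_r\theta$, we find
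\[
\flow(\gamma_r)=\nu^r(\Gamma^r)+\sum_{r'\neq r}\int_0^1s_r\,ds_{r'}.
\]
The step functions $s_r$ have no common jumps. So, after summing over $r$, the integrals add up to the change in $\sum_{r<r'}s_rs_{r'}$ between $t=0$ and $t=1$. This change is zero.
\end{proof}

\subsection{Representations of the branched covers}
Theorem \ref{main} will follow from the next statement.

\begin{theorem}\label{orbifold}
Let $d\geq3$ be odd, and suppose that $\Delta_K$ has no zero at a $d$-th root of unity.
\begin{enumerate}
\item If $(*_{SU(3)})$ holds, then $d$ divides $a_2(K)$.
\item If $(*_{SU(3)})$ and $(*_{Sp(2)})$ both hold, then $a_2(K)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $0\leq j\leq d-1$, take a segment for $SU(3)$ along which $r_1+r_2$ is constant and close to $(j+1)/d$, while $r_1$ increases from near $j/d$ to near $(j+1)/d$. Then $\Gamma^{r_1}=\Gamma_j$ and $\Gamma^{r_2}=-\Gamma_0$. Proposition \ref{wall} gives $\nu_-(\Gamma_j)=\nu_-(\Gamma_0)$. Call this integer $-k$. By \eqref{flip} and \eqref{flipnu},
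\[
\nu_+(\Gamma_j)=\nu_-(\tau_*\Gamma_j)=-\nu_-(\Gamma_{d-1-j})=k.
\]
Lemma \ref{jump} now gives $l(\Gamma_j)=\pm k$, with a sign independent of $j$. By Lemma \ref{casson},
\begin{equation}\label{dk}
2a_2(K)=\pm dk.
\end{equation}
Since $d$ is odd, this proves (1).

For (2), let $0\leq b\leq d-2$. Take a segment for $Sp(2)$ along which $2y_2$ is constant and close to $b/d$, while $y_1-y_2$ increases from near $0$ to near $1/d$. Then
\[
\Gamma^{2y_1}=\Gamma_b+\Gamma_{b+1},\qquad\Gamma^{y_1+y_2}=\Gamma_b,\qquad\Gamma^{y_1-y_2}=\Gamma_0.
\]
Proposition \ref{wall} and Lemma \ref{jump} give
\begin{equation}\label{sp}
2k+m(\Gamma_b)+m(\Gamma_0)+c\,l(\Gamma_0)=0.
\end{equation}
So $m(\Gamma_b)$ is independent of $b$. For $b=(d-1)/2$ it vanishes, because $\tau_*\Gamma_b=-\Gamma_b$ and $\tau^*m=m$. Equation \eqref{sp} therefore reads $(2\pm c)k=0$. As $c\in\{0,\pm4\}$, we get $k=0$, and \eqref{dk} gives $a_2(K)=0$.
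\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The group $\pi_1(\Sigma_d(K))$ is the kernel of the homomorphism from $\pi/\langle\!\langle\mu^d\rangle\!\rangle$ to $\Z/d$ induced by $\lk$. Suppose that $\rho$ is a non-abelian unitary representation of $\pi$ with $\rho(\mu)^d$ scalar. After twisting by a character we have $\rho(\mu)^d=1$, and we can restrict to $\pi_1(\Sigma_d(K))$. The restriction does not depend on the twist, and it has determinant one. It is non-trivial, since otherwise $\rho$ would have cyclic image.

It is therefore enough to find such a $\rho$ with values in $SU(2)$, $SU(3)$ or $Sp(2)$. The knot is non-trivial because $a_2(K)\neq0$. If $d$ is even, \cite[Corollary 7.17]{KM} provides an irreducible $SU(2)$-representation with traceless meridian. If $3\mid d$, then \cite[Theorem 1.2]{DIS} provides a non-abelian $SU(3)$-representation with $\rho(\mu)^3=1$.

Suppose now that $\gcd(d,6)=1$. If $\Delta_K$ vanishes at a $d$-th root of unity, then $b_1(\Sigma_d(K))>0$ and there is a non-trivial abelian $SU(2)$-representation. Otherwise Theorem \ref{orbifold} provides $\rho$, with target $SU(3)$ when $d\nmid a_2(K)$. This proves (1) and (2).

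A non-trivial representation of a perfect group is non-abelian, which settles the case of an integer homology sphere. Finally, let $\gcd(d,6)=1$ and let $\Sigma_d(K)$ be a rational homology sphere, so that $\rho$ exists. Suppose that its restriction were abelian. Then $\rho(\mu)$ would permute the at most four isotypic components of the restriction, by a permutation of order dividing $d$. Such a permutation is trivial. Hence $\rho(\mu)$ would commute with the restriction, and $\rho$ would be abelian, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cofinite}]
If $H_1(\Sigma_d(K))\neq0$, there is a non-trivial abelian representation. So we may assume that infinitely many covers are integer homology spheres. When the Mahler measure of $\Delta_K$ exceeds one, the finite values of $|H_1(\Sigma_d(K))|$ tend to infinity \cite{Ril,GS}. The Mahler measure is therefore one, and the roots of $\Delta_K$ lie on the unit circle. Write them as $e^{\pm i\phi_j}$. Then
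\[
\Delta_K(t)=\prod_j\Bigl(1+\frac{t-2+t^{-1}}{2-2\cos\phi_j}\Bigr),\qquad\text{so}\qquad a_2(K)=\sum_j\frac1{2-2\cos\phi_j}>0.
\]
Theorem \ref{main}(2) applies to every $d>a_2(K)$.
\end{proof}

\begin{exmp}
\upshape Let $K$ be any slice knot with $\Delta_K(t)=(t-1+t^{-1})^2$. For every $d$ coprime to $6$, the cover $\Sigma_d(K)$ is an integer homology sphere and the signatures of $K$ at the $d$-th roots of unity vanish. Neither the signature criterion nor the quasipositivity criterion applies, and $K$ is not assumed to have any symmetry. Since $a_2(K)=2$, Theorem \ref{main} gives a non-abelian $SU(3)$-representation of $\pi_1(\Sigma_d(K))$ for each such $d>1$.
\end{exmp}

\end{document}
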